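\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{On Ordinal Graphs without Infinite Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The statement that every graph on a limit ordinal $\alpha$ contains an infinite path or an independent set of order type $\alpha$ is shown to be equiconsistent with an $\omega$-Erd\H os cardinal. Under GCH we give a necessary and sufficient condition on the individual ordinal $\alpha$, in terms of a higher form of the Milner--Rado paradox. This answers the general form of a problem of Erd\H os, Hajnal and Milner.
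\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

For a limit ordinal $\alpha$ let $P(\alpha)$ denote the relation $\alpha\to(\alpha,\text{infinite path})^2$: every graph with vertex set $\alpha$ contains an infinite path or an independent set of order type $\alpha$.

Erd\H os, Hajnal and Milner [Erd-Haj-Mil] proved $P(\alpha)$ for $\alpha<\omega_1^{\omega+2}$. The general case is a prize problem of Erd\H os, number 601 in [Blo]. Baumgartner and Larson [Bau-Lar] used $\diamondsuit$ to obtain counterexamples below $\omega_2$, starting at $\omega_1^{\omega+2}$. Larson obtained counterexamples of each cardinality $\aleph_m$, $2\le m<\omega$, from GCH [Lar1], and proved $P(\alpha)$ for $\alpha<2^{\aleph_0}$ from Martin's Axiom [Lar2]. These results leave open whether $P(\alpha)$ can hold for all $\alpha$, or whether ZFC provides a counterexample. We prove:

\begin{main}
The following are equiconsistent over ZFC:
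\begin{itemize}
\item[(i)] $P(\alpha)$ holds for every limit ordinal $\alpha$;
\item[(ii)] there is an $\omega$-Erd\H os cardinal, that is, a cardinal $\lambda$ with $\lambda\to(\omega)^{<\omega}_2$.
\end{itemize}
\end{main}

Our method has a parallel in Gitik's treatment of ordinal gaps [Git]. There the Milner--Rado paradox [Mil-Rad] covers a long ordinal by $\omega$ sets of smaller order type, with each point in almost all of them, and each level of a forcing attends to just one of these sets. The lower bounds are proved at ordinals which have no such cover. We use a similar dividing line with $\lambda$ sets in place of $\omega$, and assign each set to one guess at an independent set.

Call an ordinal $\alpha$ \emph{$\lambda$-paradoxical} if there is $F:\alpha\to[\lambda]^{<\omega}$ such that for every $\xi<\lambda$ the set
\[
A_\xi=\{p<\alpha\mid \xi\notin F(p)\}
\]
has order type less than $\alpha$. For $\lambda=\omega_1$ covers of this sort go back to [Erd-Haj-Mil].

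Call $\lambda$ \emph{free} if every algebra on $\lambda$ with countably many finitary operations has an infinite subset no member of which is generated by the others. This is the free subset property $Fr_\omega(\lambda,\omega)$ of [Dev], [Koe]. It marks exactly where the paradox stops.

\begin{main}
Let $\lambda$ be an infinite cardinal. A $\lambda$-paradoxical ordinal exists if and only if $\lambda$ is not free. In that case there is one of the form $\lambda\cdot\gamma$ with $0<\gamma<\lambda^+$.
\end{main}

The connection with graphs is as follows.

\begin{main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and $\alpha=\kappa\cdot\gamma$ with $0<\gamma<\kappa^+$. Then $P(\alpha)$ holds if and only if $\alpha$ is not $\kappa$-paradoxical.
\end{main}

In particular CH suffices in place of $\diamondsuit$: under CH a limit ordinal $\alpha<\omega_2$ satisfies $P(\alpha)$ exactly when $\alpha<\omega_1^{\omega+2}$. In two further situations there are no counterexamples.

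\begin{main}
$P(\alpha)$ holds if $\alpha$ is a nonzero multiple of a free cardinal. It also holds if $\alpha=\kappa\cdot\gamma$, where $\kappa$ is a singular strong limit cardinal and $0<\gamma<\kappa^+$.
\end{main}

Repeated division writes each limit ordinal uniquely as
\[
\alpha=\kappa_0\cdot\gamma_0+\cdots+\kappa_m\cdot\gamma_m ,
\]
with infinite cardinals $\kappa_0>\cdots>\kappa_m$ and $0<\gamma_j<\kappa_j^+$. We call the summands the \emph{parts} of $\alpha$.

\begin{main}
Assume GCH. Then $P(\alpha)$ fails if and only if $\alpha$ has a part $\kappa\cdot\gamma$ such that $\kappa$ is regular and uncountable and $\kappa\cdot\gamma$ is $\kappa$-paradoxical. Such parts exist for exactly those regular uncountable $\kappa$ which are not free.
\end{main}

Section 1 contains the counterexamples, Theorem 2 and the lower bound of Theorem 1. Section 2 contains the positive results and the upper bound. Section 3 tabulates what is known and lists the cases which remain open without GCH. Apart from the cited results, we use only standard facts on Martin's Axiom, $L$, $0^\#$ and Erd\H os cardinals, for which see [Jec]. No theorem of [Git] is needed.

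\section{On the Strength of the Path Relation}

Three facts about order types will be used throughout.
\begin{itemize}
\item[(F1)] If $\otp X$ is indecomposable, that is, a power of $\omega$, then the subsets of $X$ of smaller order type form an ideal. We call them \emph{small} in $X$.
\item[(F2)] If $\otp X$ is a multiple of an infinite cardinal $\lambda$, then deleting fewer than $\lambda$ points does not change the order type of $X$.
\item[(F3)] A set of indecomposable type $\beta>\omega$ splits into $\cf\beta$ consecutive pieces of infinite indecomposable types less than $\beta$, such that any cofinal family of pieces has union of type $\beta$. If $\beta$ exceeds an uncountable cardinal $\kappa$, the types may be taken to be at least $\kappa$.
\end{itemize}

By a \emph{forest} we mean a partial order $\prec$ with no infinite chain, in which the predecessors of each point form a chain. It is convenient to put an auxiliary node $*$ below all the points. An \emph{antichain} is a set of pairwise incomparable points. We write $\up Y$ for the set of points lying at or above some member of $Y$, and define $\dn Y$ dually. If $Y$ and $Z$ are subsets of one antichain, then $\up Y\cap\up Z=\up(Y\cap Z)$.

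The next lemma is the familiar normal tree description of graphs without infinite paths.

\begin{lemma}\label{forest}
$P(\alpha)$ holds if and only if every forest on $\alpha$ has an antichain of order type $\alpha$.
\end{lemma}

\begin{proof}
The comparability graph of a forest has no infinite path. Indeed, such a path would stay above one minimal point. A tail of it would avoid that point, and so stay above one of its immediate successors. Continuing in this way we would get an infinite chain. This proves one direction.

Conversely, take a graph with no infinite path. Choose a vertex in each component. Whenever $r$ has been chosen in a connected set $C$, choose in each component of $C\setminus\{r\}$ a vertex adjacent to $r$, and make it an immediate successor of $r$. An infinite chain of chosen vertices would give an infinite path. So every vertex is chosen at a finite stage, and we obtain a forest. Two adjacent vertices stay in a common component until one of them is chosen, so they are comparable. Hence antichains are independent.
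\end{proof}

\begin{theorem}\label{counter}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and $\alpha=\kappa\cdot\gamma$ with $0<\gamma<\kappa^+$. If $\alpha$ is $\kappa$-paradoxical, then $P(\alpha)$ fails.
\end{theorem}

\begin{proof}
Let $F$ witness that $\alpha$ is $\kappa$-paradoxical. Using a bijection, we take the set of points to be $\kappa$. Order types refer to the order copied from $\alpha$, while $<$ is the usual order of $\kappa$. Note that $\kappa$ is regular. Let $\langle(\delta_\xi,h_\xi)\mid\xi<\kappa\rangle$ list all pairs $(\delta,h)$ with $h\subseteq\delta<\kappa$.

By recursion on $p<\kappa$ we define a number $r(p)<\omega$ and the immediate $\prec$-predecessor of $p$. This predecessor will be $*$, or a point $s<p$ with $r(s)>r(p)$. So $\prec$ will be a forest.

Given $p$, list the $\xi\in F(p)$ with $\delta_\xi\le p$ as $\xi_0,\dots,\xi_{k-1}$, in such a way that $\delta_{\xi_0}\le\cdots\le\delta_{\xi_{k-1}}$. We define nodes $s_i$ and intervals $I_i\subseteq\omega$ of size $2^{k-i}$, for $i\le k$. Put $s_0=*$ and $I_0=[0,2^k)$. For $i<k$ let $I_i^-$ and $I_i^+$ be the lower and upper halves of $I_i$.

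\smallskip\noindent
{\bf Case 1.} There is $x\in h_{\xi_i}$ with $s_i\prec x$ and $r(x)\in I_i^+$. Let $s_{i+1}$ be the least such $x$, and let $I_{i+1}=I_i^-$.

\smallskip\noindent
{\bf Case 2.} There is no such $x$. Let $s_{i+1}=s_i$ and $I_{i+1}=I_i^+$.

\smallskip
Let $r(p)$ be the only element of $I_k$, and make $s_k$ the immediate predecessor of $p$. By induction, $s_i=*$ or $r(s_i)>\max I_i$, so this is legitimate. We also have
\[
s_0\preceq\cdots\preceq s_k\prec p,\qquad\text{and}\qquad s_i\in\delta_{\xi_i}\cup\{*\}\ \text{ for } i<k .
\]

Now let $H$ be an antichain. Since $\kappa$ is regular and uncountable, there is $\delta<\kappa$ with the following property: for all $s\in\delta\cup\{*\}$ and $n<\omega$, if some $x\in H$ satisfies $s\prec x$ and $r(x)=n$, then some such $x$ is less than $\delta$. Fix $\xi$ with $(\delta_\xi,h_\xi)=(\delta,H\cap\delta)$.

\begin{claim}
$H\setminus\delta\subseteq A_\xi$.
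\end{claim}

\begin{proof}
Suppose that $p\in H\setminus\delta$ and $\xi\in F(p)$. Then $\xi=\xi_i$ for some $i$ in the construction at $p$. If Case 1 occurred at $i$, then $s_{i+1}\in H$ and $s_{i+1}\prec p$, which is impossible. So Case 2 occurred, and $r(p)\in I_i^+$. But $s_i\prec p$ and $s_i\in\delta\cup\{*\}$. The choice of $\delta$ gives $x\in H\cap\delta$ with $s_i\prec x$ and $r(x)=r(p)$. This means that Case 1 applied, a contradiction.
\end{proof}

Thus $H\setminus\delta$ has type less than $\alpha$. By (F2), so does $H$. Now apply \ref{forest}.
\end{proof}

For $\kappa=\omega_1$ the covers come straight from the Milner--Rado paradox, essentially as in [Erd-Haj-Mil].

\begin{proposition}\label{one}
For every $\beta<\omega_2$ there is $F:\beta\to[\omega_1]^{<\omega}$ with $\otp A_\xi<\omega_1^{\omega+2}$ for all $\xi<\omega_1$. In particular every $\beta$ with $\omega_1^{\omega+2}\le\beta<\omega_2$ is $\omega_1$-paradoxical.
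\end{proposition}

\begin{proof}
We use induction on $\beta$, the case $\beta\le1$ being trivial. The ordinals below $\omega_1^{\omega+2}$ are closed under countable sums. So if $\beta$ is a countable sum of smaller ordinals, we take the union of the functions given by induction.

Otherwise split $\beta$ into consecutive intervals $B_y$, $y<\omega_1$, of smaller type, with functions $F_y$ given by induction. By [Mil-Rad], $B_y$ is an increasing union of sets $X_{y,n}$, $n<\omega$, of types less than $\omega_1^\omega$. Fix injections $e_y:y\to\omega$. For $p\in B_y$ put
\[
F(p)=(F_y(p)\setminus y)\cup\{\xi<y\mid p\notin X_{y,e_y(\xi)}\}.
\]
This is a finite set. The part of $A_\xi$ in $\bigcup_{y\le\xi}B_y$ has type less than $\omega_1^{\omega+2}$. For $y>\xi$ we have $A_\xi\cap B_y= X_{y,e_y(\xi)}$, so the rest of $A_\xi$ has type at most $\omega_1^{\omega+1}$.
\end{proof}

For general $\lambda$ we need a known one-sided form of freeness; compare [Koe], [She]. Given $G:{}^{<\omega}\lambda\to[\lambda]^{<\omega}$, call a finite or infinite sequence $\langle\xi_i\mid i<n\rangle$ \emph{$G$-free} if
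\[
\xi_i\notin G(\xi_{i+1},\dots,\xi_{k-1})\quad\text{for all finite $k\le n$ and all $i<k$.}
\]

\begin{lemma}\label{onesided}
$\lambda$ is free if and only if for every such $G$ there is an infinite $G$-free sequence.
\end{lemma}

\begin{proof}
If $\lambda$ is free, use an algebra whose operations list the values of $G$.

For the converse, expand the given algebra by $<$ and Skolem functions. Fix an enumeration in type at most $\omega$ of the hull of each finite set. Let $G(s)$ consist of the first $|s|$ elements of the hull of $u$, for all $u\subseteq\operatorname{ran}s$. Take an infinite $G$-free sequence and let $M_i$ be the hull of $\{\xi_l\mid l\ge i\}$. Then $\xi_i\in M_i\setminus M_{i+1}$. The ordinals $\zeta_i=\min(M_i\setminus M_{i+1})$ are distinct, so they increase along some infinite $J\subseteq\omega$.

Suppose that $i\in J$ and $\zeta_i=t(\bar u,\bar v)$ for a term $t$, where $\bar u$ consists of earlier and $\bar v$ of later members of $\{\zeta_l\mid l\in J\}$. Then $\bar v$ lies in $M_{i+1}$ and $\bar u$ lies below $\zeta_i$. By elementarity of $M_i$ we may replace $\bar u$ by a tuple from $M_i\cap\zeta_i\subseteq M_{i+1}$. So $\zeta_i\in M_{i+1}$, a contradiction. Hence $\{\zeta_i\mid i\in J\}$ is as required.
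\end{proof}

We can now prove Theorem 2. The first half is modelled on Kunen's argument that an ordinal is moved by the ultrapowers of only finitely many measurable cardinals. Shelah [She] uses free sequences in a related way in pcf theory.

\begin{theorem}\label{paradox}
If $\lambda$ is free, then no ordinal is $\lambda$-paradoxical. If $\lambda$ is not free, then $\lambda\cdot\gamma$ is $\lambda$-paradoxical for some $\gamma$ with $0<\gamma<\lambda^+$.
\end{theorem}

\begin{proof}
Suppose that $\lambda$ is free and that $F$ witnesses that $\alpha$ is $\lambda$-paradoxical. Put $F(\alpha)=\emptyset$. For $p\le\alpha$ let $e_\xi(p)=\otp(A_\xi\cap p)$. Then $e_\xi(\alpha)<\alpha$, and
\begin{equation}\label{mono}
p<q\le\alpha\ \text{ and }\ \xi\notin F(p)\quad\Longrightarrow\quad e_\xi(p)<e_\xi(q).
\end{equation}
Define
\[
x(\xi_0,\dots,\xi_{k-1})=e_{\xi_0}(e_{\xi_1}(\cdots e_{\xi_{k-1}}(\alpha)\cdots)),\qquad x(\emptyset)=\alpha ,
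\]
and let $G(s)=F(x(s))$. Take an infinite $G$-free sequence. For fixed $k$ we have
\[
x(\xi_i,\dots,\xi_k)<x(\xi_i,\dots,\xi_{k-1})\qquad(i\le k),
\]
by downward induction on $i$. For $i=k$ this is $e_{\xi_k}(\alpha)<\alpha$. The induction step is (\ref{mono}), which applies because $\xi_i\notin F(x(\xi_{i+1},\dots,\xi_k))$. Taking $i=0$ gives an infinite descending sequence of ordinals, a contradiction.

Now suppose that $\lambda$ is not free, and fix $G$ with no infinite $G$-free sequence. Let $W$ be the set of nonempty finite $G$-free sequences. Give it the Kleene--Brouwer order: $s$ is smaller than $t$ if $s$ properly extends $t$, or if $s$ is smaller at the first difference. Since $W$ has no infinite branch, this is a well-order. Let $\alpha$ be its type.

We have $\langle\xi\rangle\in W$ for all but finitely many $\xi$. So every nonempty final segment of $W$ has cardinality $\lambda$, and $\alpha=\lambda\cdot\gamma$ with $0<\gamma<\lambda^+$. For $s\in W$ let
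\[
F(s)=\bigcup_{l\le|s|}G(s\restriction l).
\]
If $\xi\notin F(s)$, then $\langle\xi\rangle^\frown s\in W$. The map $s\mapsto\langle\xi\rangle^\frown s$ preserves the order, and it sends $A_\xi$ into the proper initial segment $\{t\in W\mid t(0)\le\xi\}$. Hence $\otp A_\xi<\alpha$.
\end{proof}

The following is due to Devlin and Paris [Dev], [Dev-Par]. We include the argument.

\begin{lemma}\label{L}
If $\lambda$ is free, then $\lambda\to(\omega)^{<\omega}_2$ holds in $L$.
\end{lemma}

\begin{proof}
Otherwise let $c$ be the $<_L$-least counterexample. It is definable from $\lambda$ in $L_\theta$, where $\theta=\lambda^+$. Take distinct $\xi_i$, $i<\omega$, forming a free set for all the operations on $\lambda$ definable from $\lambda$ in $L_\theta$. Let $M_i$ be the hull of $\{\lambda\}\cup\{\xi_l\mid l\ge i\}$ in $L_\theta$. Then $\xi_i\in M_i\setminus M_{i+1}$.

The heights of the transitive collapses of the $M_i$, and the images of $\lambda$ in them, are nonincreasing. So both are eventually constant. For large $i$, the inclusion of $M_{i+1}$ in $M_i$ therefore induces an elementary $j:L_\gamma\to L_\gamma$ which fixes the images $\bar\lambda,\bar c$ of $\lambda,c$ and has a critical point $\rho_0<\bar\lambda$. Put $\rho_n=j^n(\rho_0)<\bar\lambda$.

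For every finite $s\subseteq\rho_0$ and $n_1<\cdots<n_k$, an application of $j$ gives
\[
\bar c(s\cup\{\rho_{n_1},\dots,\rho_{n_k}\})=\bar c(s\cup\{\rho_{n_1+1},\dots,\rho_{n_k+1}\}).
\]
Applying $j^l$ to this statement about all $s$, we get the same equation whenever $s\subseteq\rho_l$ and $l\le n_1$. So any tail of an increasing tuple of $\rho_n$'s can be shifted without changing the colour. Hence $\{\rho_n\mid n<\omega\}$ is homogeneous for $\bar c$, and $c$ has an infinite homogeneous set in $V$. The tree of finite increasing homogeneous sequences is then ill-founded in $V$, and so in $L$. This contradicts the choice of $c$.
\end{proof}

\begin{theorem}\label{lower}
If $P(\alpha)$ holds for every limit $\alpha<\beth_\omega^{++}$, then there is an $\omega$-Erd\H os cardinal in $L$.
\end{theorem}

\begin{proof}
If $0^\#$ exists, the Silver indiscernibles are $\omega$-Erd\H os in $L$. Otherwise Jensen's Covering Theorem gives $2^{\beth_\omega}=\beth_\omega^+$. Then $\kappa=\beth_\omega^+$ satisfies $\kappa^{<\kappa}=\kappa$. By \ref{counter} and \ref{paradox}, $\kappa$ is free. Now use \ref{L}.
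\end{proof}

\section{Positive Results and a Forcing Construction}

We begin with a theorem on set mappings.

\begin{theorem}\label{setmap}
Let $\lambda$ be an uncountable cardinal, and let $\alpha$ be a nonzero multiple of $\lambda$ which is not $\lambda$-paradoxical. Let $f:\alpha\to[\alpha]^{<\omega}$ satisfy $p\notin f(p)$ for all $p$. Then there is $H\subseteq\alpha$ of order type $\alpha$ such that $f(p)\cap H=\emptyset$ for all $p\in H$. In particular $P(\alpha)$ holds.
\end{theorem}

\begin{proof}
Let $\kappa_j\cdot\gamma_j$, $j\le m$, be the parts of $\alpha$. Each $\kappa_j$ is at least $\lambda$. The $j$-th part consists of at most $\kappa_j$ consecutive blocks of type $\kappa_j$. Number these blocks injectively by ordinals $\beta<\kappa_j$.

If $\kappa_j$ is regular, call block $\beta$ a \emph{cell}, and name it $(j,\beta,0)$. If $\kappa_j$ is singular, identify block $\beta$ with $\kappa_j$. For every infinite cardinal $\tau$ with $|\beta|\le\tau<\kappa_j$, call the interval $[\tau,\tau^+)$ of this block a cell, and name it $(j,\beta,\tau)$.

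The cells are disjoint intervals, and their union has type $\alpha$. Each cell $C$ has type $|C|$, which is a regular uncountable cardinal greater than all the entries of its name.

\begin{claim}
There are sets $C'\subseteq C$ with $|C'|=|C|$, and finite sets $R_C$, such that $U=\bigcup_C C'$ satisfies $f(p)\cap U\subseteq R_C$ for all $p\in C'$.
\end{claim}

\begin{proof}
By the $\Delta$-system lemma, each cell $C$ has a subset $C^*$ of size $|C|$ and a finite root $R_C$ such that the sets $g(p)=f(p)\setminus R_C$, $p\in C^*$, are pairwise disjoint.

A \emph{task} for $C$ is the name of $C$ followed by an ordinal less than $|C|$. Well-order all tasks by their largest entry, breaking ties lexicographically. Then each task for $C$ has fewer than $|C|$ predecessors. At such a task choose $p\in C^*$ so that, for every point $q$ chosen earlier, $p\ne q$, $p\notin g(q)$ and $q\notin g(p)$. These demands exclude fewer than $|C|$ points. Let $C'$ be the set of points chosen for $C$.
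\end{proof}

The set $U$ has type $\alpha$. Choose $c:U\to\lambda$ so that on each $C'$ every colour $\xi<\min(\lambda,|C|)$ is taken $|C|$ times. For $p\in C'$ put $F(p)=c[R_C\cap U]$. Since $\alpha$ is not $\lambda$-paradoxical, there is $\xi<\lambda$ such that $\{p\in U\mid\xi\notin F(p)\}$ has type $\alpha$. This set is a union of sets $C'$.

Delete from it the $C'$ with $|C|\le\xi$. The tasks for these cells are tuples of ordinals below $\xi$, so fewer than $\lambda$ points are lost, and the type is still $\alpha$. In each remaining $C'$ keep only the points of colour $\xi$. The resulting set $H$ has type $\alpha$. If $p\in H\cap C'$, then $f(p)\cap U\subseteq R_C$, and no point of $R_C\cap U$ has colour $\xi$. So $f(p)\cap H=\emptyset$.

For the last assertion, let $f(p)$ be the set of predecessors of $p$ in a given forest, and use \ref{forest}.
\end{proof}

Theorem 3 follows from \ref{counter} and \ref{setmap}. Free cardinals are uncountable, so the first half of Theorem 4 follows from \ref{paradox} and \ref{setmap}.

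The next lemma lets us treat different cardinalities separately.

\begin{lemma}\label{sum}
Let $\beta$ be a nonzero multiple of a cardinal $\lambda$, and let $\rho<\lambda$ be a limit ordinal. Then $P(\beta+\rho)$ holds if and only if both $P(\beta)$ and $P(\rho)$ hold. Consequently $P(\alpha)$ holds if and only if it holds for every part of $\alpha$.
\end{lemma}

\begin{proof}
If $\beta'<\beta$, then $\beta'+\rho<\beta$. So a subset of $\beta+\rho$ of full type has full type in both summands. A counterexample on either summand is therefore a counterexample on the sum.

Conversely, assume $P(\beta)$ and $P(\rho)$, and take a forest on $\beta+\rho$. Choose an antichain of type $\rho$ in the second summand, and split it into disjoint sets $H_n$, $n<\omega$, each of type $\rho$. The sets $\up H_n$ are disjoint.

Write $\beta$ as a finite union of consecutive intervals of indecomposable type. For each of these intervals $X$, by (F1), there is at most one $n$ with $X\setminus\up H_n$ small in $X$. So for some $n$ the set $\beta\setminus\up H_n$ has type $\beta$. By (F2), so does $\beta\setminus(\up H_n\cup\dn H_n)$. An antichain of type $\beta$ in this set, together with $H_n$, is an antichain of type $\beta+\rho$.
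\end{proof}

Together with \ref{counter}, \ref{one} and the theorem of [Erd-Haj-Mil], this gives the statement about CH made in the Introduction.

For ordinals below the continuum we use Larson's theorem [Lar2]. Here is a short proof.

\begin{proposition}\label{MA}
If $\alpha$ is a limit ordinal and $MA_{|\alpha|}$ holds, then $P(\alpha)$ holds. In particular it holds for countable $\alpha$.
\end{proposition}

\begin{proof}
Fix a forest on $\alpha$. Given $X$ of infinite indecomposable type, choose a maximal node $t$, possibly $*$, such that $X\cap\up\{t\}$ is not small in $X$. To \emph{trim} $X$ is to replace it by the set of its points strictly above $t$, and to record $t$ as $t(X)$. If $X$ is trimmed and $u\not\preceq t(X)$, then $X\cap\up\{u\}$ is small in $X$.

We build a family $\mathcal X$ of at most $|\alpha|$ sets. Start with the intervals given by the Cantor normal form of $\alpha$, and trim them. The \emph{pieces} of an infinite $X\in\mathcal X$ are its singletons if $\otp X=\omega$. Otherwise they are the pieces given by (F3), each trimmed. Close $\mathcal X$ under taking pieces.

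Let $Q$ consist of the finite partial functions $q:\alpha\to2$ whose domain is closed under $\prec$-predecessors, and which give the value $0$ to all predecessors of any point of value $1$. Order $Q$ by reverse inclusion. Conditions which agree on their common domain are compatible, so $Q$ is c.c.c. Say that $q$ \emph{protects} an infinite $X\in\mathcal X$ if it gives the value $0$ to all points $\preceq t(X)$. Say that $q$ protects $\{p\}$ if $q(p)=1$.

Suppose that $q$ protects an infinite $X$, and let $K=q^{-1}(1)$. Then $X\cap\up K$ is small in $X$, so no sufficiently late piece $Y$ of $X$ is contained in $\up K$. If such a $Y$ is infinite, then $t(Y)\notin\up K$, and $q$ extends to a condition protecting $Y$. The same is true if $Y=\{p\}$ and $p\notin\operatorname{dom}q$.

Hence $MA_{|\alpha|}$ gives a filter which protects the initial intervals, and which protects cofinally many pieces of every infinite set that it protects. The points of value $1$ form an antichain $H$. By induction on $\otp X$, every protected $X$ satisfies $\otp(H\cap X)=\otp X$. So $\otp H=\alpha$.
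\end{proof}

\begin{theorem}\label{upper}
If there is an $\omega$-Erd\H os cardinal, then in some c.c.c.\ extension $P(\alpha)$ holds for every limit ordinal $\alpha$.
\end{theorem}

\begin{proof}
Let $\lambda$ be $\omega$-Erd\H os. Every algebra on $\lambda$ has an infinite set of order indiscernibles, and such a set is free. So $\lambda$ is free.

Force $MA+2^{\aleph_0}\ge\lambda$ by a c.c.c.\ forcing. Consider an algebra on $\lambda$ in the extension. By the chain condition, some function in $V$ assigns to each finite $s\subseteq\lambda$ a countable set containing the subalgebra generated by $s$. Take an algebra in $V$ in which $s$ generates a superset of this countable set, for every $s$. A free set for it is free for the given algebra. So $\lambda$ remains free.

Now write a limit ordinal as $\beta+\rho$, with $\beta$ a multiple of $\lambda$ and $\rho<\lambda$. If $\beta>0$, then $P(\beta)$ holds by \ref{paradox} and \ref{setmap}. If $\rho>0$, then $P(\rho)$ holds by \ref{MA}. Apply \ref{sum}.
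\end{proof}

Theorems \ref{lower} and \ref{upper} prove Theorem 1. It remains to deal with singular cardinalities.

\begin{theorem}\label{singular}
Let $\kappa$ be a singular strong limit cardinal and $\alpha=\kappa\cdot\gamma$ with $0<\gamma<\kappa^+$. Then $P(\alpha)$ holds.
\end{theorem}

\begin{proof}
Fix a forest on $\alpha$. Let $\sigma=\cf\kappa$. Choose an increasing continuous sequence of cardinals $\langle\kappa_i\mid i<\sigma\rangle$ cofinal in $\kappa$, with $\sigma\le\kappa_0$ and $2^{\kappa_i}\le\kappa_{i+1}$.

At step $i$ we shall choose at most $2^{\kappa_i}$ points, and give each a \emph{label} $w:\sigma\to\kappa_i^+$. Chosen points may later be discarded. Let $\Pi_i$ be the set of points chosen before step $i$ and not yet discarded. We also build an increasing sequence of families $\mathcal X_i$, where $|\mathcal X_i|\le\kappa_i$ and every member of $\mathcal X_i$ has indecomposable type at least $\kappa$. We maintain:
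\begin{itemize}
\item[$(*)_i$] $\Pi_i$ is an antichain, and $X\setminus\up\Pi_i$ is not small in $X$ for any $X\in\mathcal X_i$.
\end{itemize}
Let $\Pi_0=\emptyset$, and let $\mathcal X_0$ consist of the intervals given by the Cantor normal form of $\alpha$.

\smallskip\noindent
{\bf Step $i$.} Let $\tau=(2^{\kappa_i})^+$. For each $X\in\mathcal X_i$ of type $\kappa$, take $\tau$ points of $X\setminus(\up\Pi_i\cup\dn\Pi_i)$ that have never been chosen. Let $t_X$ be a maximal node, possibly $*$, with $\tau$ of these points above it. Since $\tau$ is regular, $\tau$ different immediate successors of $t_X$ have one of these points at or above them.

Treating the sets $X$ one at a time, select $2^{\kappa_i}$ such successors for each $X$. Avoid those already selected and those which are $\preceq t_Y$ for some $Y$. The selected nodes form an antichain. For each of them choose one of the corresponding points of $X$ at or above it. If $N$ is the set of all the new points, then $\Pi_i\cup N$ is an antichain. There are at most $2^{\kappa_i}$ labels, so we can arrange that, for each $X$, every label is given to $\kappa_i$ of the points chosen for $X$.

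For $\zeta<\kappa_i^+$ let $N_\zeta$ consist of the new points whose label satisfies $w(i)=\zeta$. The sets $\up N_\zeta$ are disjoint. By $(*)_i$ and (F1), for each $X\in\mathcal X_i$ there is at most one $\zeta$ such that $X\setminus\up(\Pi_i\cup N_\zeta)$ is small in $X$. Choose a $\zeta$ which is not exceptional for any $X$, and discard $N\setminus N_\zeta$. This defines $\Pi_{i+1}$.

Finally, consider each $X\in\mathcal X_i$ with $\otp X>\kappa$ and $\cf(\otp X)\le\kappa_i$. Split $X\setminus\up\Pi_{i+1}$ by (F3) into pieces of types at least $\kappa$. Add all these pieces to $\mathcal X_i$ to form $\mathcal X_{i+1}$. Then $(*)_{i+1}$ holds.

\smallskip\noindent
{\bf Before a limit step $\delta$.} Put $\mathcal X_\delta=\bigcup_{i<\delta}\mathcal X_i$. Let $\Pi$ be the antichain of the points chosen so far and not yet discarded.

There is a family $Z\subseteq\prod_{i<\delta}\kappa_i^+$ of size $\kappa_\delta^+$, any two members of which differ at all large $i$. Indeed, any functions $z_\nu$, $\nu<\kappa_\delta$, are eventually dominated by $i\mapsto\sup_{\nu<\kappa_i}z_\nu(i)+1$, so $Z$ can be built by recursion. For $z\in Z$ let $\Pi^z$ consist of the points of $\Pi$ whose label satisfies $w(\delta)=z(i)$, where $i$ is the step at which the point was chosen.

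If $z\ne z'$, then $\Pi^z\cap\Pi^{z'}\subseteq\Pi_i$ for all large $i<\delta$. For such $i$ and any $X\in\mathcal X_i$,
\[
X\setminus\up\Pi_i\subseteq(X\setminus\up\Pi^z)\cup(X\setminus\up\Pi^{z'}).
\]
So by $(*)_i$, for each $X\in\mathcal X_\delta$ there is at most one $z$ with $X\setminus\up\Pi^z$ small in $X$. Choose a $z$ which is not exceptional for any $X$, and discard $\Pi\setminus\Pi^z$. Then $\Pi_\delta=\Pi^z$ satisfies $(*)_\delta$.

\smallskip
Let $H$ be the set of points which are chosen and never discarded. It is an antichain. We show by induction on $\otp X$ that $\otp(H\cap X)=\otp X$ for every $X\in\bigcup_i\mathcal X_i$.

Suppose that $\otp X=\kappa$ and $X\in\mathcal X_i$. A point chosen at step $i$ survives if its label has a prescribed value at $i$ and a prescribed value at each limit $\delta>i$. Some label meets all these demands, so $|H\cap X|\ge\kappa_i$. This holds for all large $i$, and hence $|H\cap X|=\kappa$.

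If $\otp X>\kappa$, then $\cf(\otp X)<\kappa$, because $\kappa$ is singular. So at some step a subset of $X$ of full type was split into pieces of smaller type, and the induction hypothesis applies to these pieces.

In particular $H$ has full type in every member of $\mathcal X_0$. Thus $\otp H=\alpha$.
\end{proof}

This completes the proof of Theorem 4.

\begin{proof}[Proof of Theorem 5]
By \ref{sum} it is enough to consider a single part $\kappa\cdot\gamma$. If $\kappa=\aleph_0$, use \ref{MA}. If $\kappa$ is singular, then under GCH it is a strong limit and \ref{singular} applies. If $\kappa$ is regular and uncountable, then $\kappa^{<\kappa}=\kappa$ and Theorem 3 applies. The last assertion is Theorem 2.
\end{proof}

\section{Concluding Remarks and Open Questions}

By \ref{sum}, the problem reduces to ordinals $\alpha=\kappa\cdot\gamma$ with $0<\gamma<\kappa^+$. The table shows what is known about them.

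\begin{center}
\begin{tabular}{|l|l|}
\hline
Assumption on $\kappa$ & $P(\alpha)$\\
\hline\hline
$\kappa=\aleph_0$, or $MA_\kappa$ holds & always holds\\
\hline
$\kappa$ is at least the first free cardinal & always holds\\
\hline
$\kappa$ is a singular strong limit & always holds\\
\hline
$\kappa=\kappa^{<\kappa}>\aleph_0$ & holds iff $\alpha$ is not $\kappa$-paradoxical;\\
 & fails for some $\alpha$ iff $\kappa$ is not free\\
\hline
$\kappa=\aleph_1=2^{\aleph_0}$ & holds iff $\alpha<\omega_1^{\omega+2}$\\
\hline
\end{tabular}
\end{center}

The first line is due to [Erd-Haj-Mil] and [Lar2]. The positive half of the last line is due to [Erd-Haj-Mil].

In $L$ the free cardinals are exactly the $\omega$-Erd\H os ones, by \ref{L} and the proof of \ref{upper}. So in $L$ the fourth line yields counterexamples at every regular uncountable cardinal below the first $\omega$-Erd\H os cardinal, and at no other cardinal.

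The results also explain why the examples of [Lar1] stop at $\aleph_\omega$. Koepke [Koe] showed that the first free cardinal is weakly inaccessible or has cofinality $\omega$. Hence, if $2^{\aleph_\omega}=\aleph_{\omega+1}$, then $P(\alpha)$ holds for all nonzero multiples of $\aleph_\omega$ if and only if $\aleph_\omega$ is free. By [Koe], the freeness of $\aleph_\omega$ is equiconsistent with a measurable cardinal.

Without GCH the table is not exhaustive. The missing cases are cardinals $\kappa$ below the first free cardinal with $\kappa^{<\kappa}>\kappa$.

\begin{question}
Let $\kappa\ge2^{\aleph_0}$ be regular with $\kappa^{<\kappa}>\kappa$. Does $P(\kappa\cdot\gamma)$ hold whenever $0<\gamma<\kappa^+$?
\end{question}

\begin{question}
Can the strong limit assumption be removed from \ref{singular}?
\end{question}

The relation $P(\omega_1^{\omega+2})$ fails under CH and holds under $MA_{\aleph_1}$.

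\begin{question}
Is $P(\omega_1^{\omega+2})$ equivalent to $\mathfrak x>\aleph_1$ for one of the classical cardinal characteristics $\mathfrak x$?
\end{question}

\begin{thebibliography}{Erd-Haj-Mil}
\bibitem[Bau-Lar]{BL} J. Baumgartner and J. Larson, A diamond example of an ordinal graph with no infinite paths, Ann. Pure Appl. Logic 47 (1990).
\bibitem[Blo]{Blo} T. Bloom, Erd\H os Problems, Problem 601, erdosproblems.com/601.
\bibitem[Dev]{Dev} K. Devlin, Some weak versions of large cardinal axioms, Ann. Math. Logic 5 (1973).
\bibitem[Dev-Par]{DP} K. Devlin and J. Paris, More on the free subset problem, Ann. Math. Logic 5 (1973).
\bibitem[Erd-Haj-Mil]{EHM} P. Erd\H os, A. Hajnal and E. Milner, Set mappings and polarized partition relations, in: Combinatorial Theory and its Applications I, North-Holland, 1970.
\bibitem[Git]{Git} M. Gitik, On gaps under GCH type assumptions, arXiv preprint, 1999.
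\bibitem[Jec]{Jec} T. Jech, Set Theory, third millennium edition, Springer, 2003.
\bibitem[Koe]{Koe} P. Koepke, The consistency strength of the free-subset property for $\omega_\omega$, J. Symbolic Logic 49 (1984).
\bibitem[Lar1]{Lar1} J. Larson, A GCH example of an ordinal graph with no infinite path, Trans. Amer. Math. Soc. 303 (1987).
\bibitem[Lar2]{Lar2} J. Larson, Martin's axiom and ordinal graphs: large independent sets or infinite paths, Ann. Pure Appl. Logic 47 (1990).
\bibitem[Mil-Rad]{MR} E. Milner and R. Rado, The pigeon-hole principle for ordinal numbers, Proc. London Math. Soc. 15 (1965).
\bibitem[She]{She} S. Shelah, PCF and infinite free subsets in an algebra, Arch. Math. Logic 41 (2002).
\end{thebibliography}
\end{document}
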